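\documentclass{article}

\usepackage[english]{babel}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\bt}{\boldsymbol{\theta}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{remark}{Remark}

\title{Global convergence of gradient flow for wide tensor decompositions\\ and homogeneous networks of degree larger than two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

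\begin{abstract}
We consider gradient flow for averages of $m$ units that are homogeneous of degree $k>2$ in their parameters. Examples are over-parameterized CP tensor decomposition, multi-head linear attention with separate query, key and value matrices, and two-layer networks with monomial activation. In this mean-field scaling, the general optimality theorems for noiseless training assume that the infinite-width flow converges, and they do not cover degrees larger than two.

We prove global convergence without any assumption on the trajectory, and without noise or regularization. If the unit is analytic and quadratic in one block of parameters, then for every smooth convex loss, every Gaussian initialization and every $T>0$, the loss at time $T$ tends almost surely to its infimum as $m\to\infty$. For finite-dimensional least squares, the flow converges exponentially to an exact minimizer for all large $m$. In particular, plain gradient flow with enough components decomposes every tensor. For homogeneous polynomial units without a quadratic block, the same holds for almost every target.

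The proof rests on a property of ordinary differential equations: every nonzero residual, however irregular in time, drives so many characteristics to large norms that their total action is infinite. The argument gives no bound on the required width.
\end{abstract}

\section{Introduction}

This work addresses the question of whether plain gradient flow finds a global minimizer when it trains a sufficiently wide model of the form
\begin{equation}\label{eq:model}
f=\frac1m\sum_{j=1}^m\Phi(\theta_j)
\end{equation}
on a convex loss $L(f)$. The factor $1/m$ defines the mean-field scaling \cite{CB,MMN}. In this scaling, unlike in the lazy regime \cite{COB}, convergence cannot be deduced by linearizing the model at initialization.

The reference result is due to Chizat and Bach \cite{CB}. They describe the infinite-width limit by a Wasserstein gradient flow and show that, for suitably spread initializations, \emph{if} this flow converges, then its limit is optimal. Wojtowytsch \cite{Woj} weakened the assumption for ReLU networks, and Petit, Poon and Peyr\'e \cite{PPP} extended the conditional statement to further activations and to attention layers. These works leave the removal of the convergence assumption open, see also \cite{BC}. Unconditional results are known when noise is added \cite{MMN}, for linearly independent inputs and frozen output weights \cite{CVB}, near the target \cite{CCCF}, and for two-layer linear networks \cite{ZP}. The optimality theorems of \cite{CB,Woj,PPP} also require the differential of $\Phi$ to grow at most linearly, which excludes every product of three trained factors.

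The basic example of such a product is the CP decomposition of a tensor $y$ of order $k\geq3$:
\begin{equation}\label{eq:cp}
\min\ \frac12\Big\|\sum_{j=1}^m a_{1,j}\otimes\dots\otimes a_{k,j}-y\Big\|^2 .
\end{equation}
Haeffele and Vidal \cite{HV} described the landscape of regularized problems of this type. For the symmetric problem, Wang, Wu, Lee, Ma and Ge \cite{WWLMG} identified two obstacles for gradient descent outside the lazy regime: the origin is a saddle point of high order, and bad local minima persist under over-parameterization. They obtain convergence with few components by changing the method, which is reparameterized to have degree two, regularized, and periodically re-initialized. A modified flow for orthogonally decomposable targets is analyzed in \cite{GRWZ}. To our knowledge, convergence of the unmodified flow for general targets was not known in the mean-field scaling, even for arbitrarily large width.

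The first contribution of this paper is an unconditional convergence theorem for analytic units of degree $k>2$ that are quadratic in one block of parameters (Theorem~\ref{th:main}). It holds for every smooth convex loss, hence for arbitrary targets and data, and for Gaussian initializations of arbitrarily small variance. It covers \eqref{eq:cp} and every other multilinear unit with at least three factors. For least squares in finite dimension, an exact global minimizer is reached at finite width (Theorem~\ref{th:exact}).

The second contribution is the mechanism behind this result (Theorem~\ref{th:action}). In \cite{CB,PPP}, convergence of the flow is assumed in order to freeze the residual $-\nabla L(f)$, after which some units escape to infinity. We allow the residual to be an arbitrary bounded measurable function of time. In degree $k>2$ an escape takes a finite time, and near a Lebesgue point the residual is almost constant. The difficulty is that blow-up is not stable under a measurable forcing. We overcome it by complexifying the initial condition, which allows us to estimate how many trajectories follow an escaping one.

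The third contribution treats homogeneous polynomial units without a quadratic block, for almost every target (Theorem~\ref{th:poly}). This includes the unmodified symmetric objective of \cite{WWLMG}. All our results are asymptotic in the width, and they do not improve the bounds on the number of components obtained there for the modified method.

Section~\ref{sec:prelim} describes the setting and gives examples. The results are stated in Section~\ref{sec:main}. Section~\ref{sec:action} proves the theorem on characteristics, and Section~\ref{sec:conv} deduces the convergence theorems.

\medskip
\underline{\textbf{Notation:}} The letters $c$ and $C$ stand for positive constants that may change from line to line. The Lebesgue measure of $E\subset\R$ is $|E|$.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Problem setting}

Let $\HH$ be a separable real Hilbert space and let $\Theta:=\R^D$. The following assumptions are in force throughout.

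\begin{hypothesis}\label{hyp}
\begin{itemize}
\item[(i)] The unit $\Phi:\Theta\to\HH$ has a locally Lipschitz differential and is positively homogeneous of degree $k>2$. Its range is symmetric: $\Phi(\Theta)=-\Phi(\Theta)$.
\item[(ii)] The loss $L:\HH\to[0,\infty)$ is convex and has a Lipschitz gradient.
\item[(iii)] The initial parameters $\theta_1^0,\theta_2^0,\dots$ are independent with law $\mu_0$. This law has a finite moment of order $k$, and a density that is bounded away from zero on every compact set.
\end{itemize}
\end{hypothesis}

Every nondegenerate Gaussian law satisfies (iii). We set
\[
q:=k-2>0,\qquad V:=\operatorname{span}\Phi(\Theta),\qquad L_\star:=\inf_V L,\qquad \Psi_\rho:=\langle\rho,\Phi\rangle\quad(\rho\in\HH).
\]
By (i), $L_\star$ is the infimum of the loss over models of all widths. The gradient flow of \eqref{eq:model}, in the usual mean-field time scale, is
\begin{equation}\label{eq:flow}
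\dot\theta_j=\nabla\Psi_{\rho^m(t)}(\theta_j),\quad \theta_j(0)=\theta_j^0,\qquad
f^m:=\frac1m\sum_{j=1}^m\Phi(\theta_j),\qquad \rho^m:=-\nabla L(f^m).
\end{equation}
Write $\bt^m:=(\theta_j)_{j\leq m}$ and $\|\bt^m\|^2:=\frac1m\sum_j|\theta_j|^2$. The chain rule and Euler's identity give
\begin{equation}\label{eq:identities}
\frac{d}{dt}L(f^m)=-\|\dot\bt^m\|^2,\qquad \frac{d}{dt}\|\bt^m\|^2=2k\langle\rho^m,f^m\rangle .
\end{equation}
By the first identity, the solution of \eqref{eq:flow} exists for all $t\geq0$.

\subsection{Block-quadratic units}

\begin{definition}
The unit $\Phi$ is \emph{block-quadratic} if the parameters split as $\theta=(\xi,\omega)$ and
\[
\Phi(\xi,\omega)=\frac12\sum_{i,j}\xi_i\xi_j\,\phi_{ij}(\omega),
\]
where the maps $\phi_{ij}=\phi_{ji}$, with values in $\HH$, are positively homogeneous of degree $q$ and real-analytic on $\{\omega\neq0\}$.
\end{definition}

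The following units are block-quadratic and satisfy Hypothesis~\ref{hyp}(i). When a unit is a function of an input, we take $\HH=L^2(P)$ for a compactly supported input law $P$, which may be an empirical measure.

\begin{itemize}
\item Any multilinear map of $k\geq3$ blocks, with $\xi$ made of the first two. This includes the CP unit $a_1\otimes\dots\otimes a_k$, tensor trains with $k$ cores, the bilinear perceptron $x\mapsto a\,(v\cdot x)(w\cdot x)$, and the linear attention head $X\mapsto W_VX(W_KX)^\top W_QX$.
\item The quadratic neuron $x\mapsto a\,(w\cdot x)^2$, with $\xi=w$ and $\omega=a$.
\item The normalized neuron $x\mapsto\xi_1\xi_2|\omega|^2\sigma\big((w\cdot x+b)/|\omega|\big)$, where $\omega=(w,b,s)\in\R^{d+2}$ and $\sigma$ is real-analytic and not a polynomial.
\end{itemize}

In the last example $V$ is dense in $L^2(P)$, so that $L_\star$ is the Bayes risk when $L$ is the mean squared error. Indeed, $(w,b)/|\omega|$ fills the unit ball, and differentiation in $w/|\omega|$ at the origin shows that a function orthogonal to $V$ is orthogonal to all polynomials.

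\subsection{Characteristics and their action}

Fix $T>0$. A \emph{control} is a bounded Borel map $\rho:(0,T)\to\HH$. Its characteristics are the absolutely continuous solutions of
\begin{equation}\label{eq:char}
\dot\theta(t)=\nabla\Psi_{\rho(t)}(\theta(t)).
\end{equation}
Each initial condition $\theta(0)=x$ determines a unique maximal solution. Its \emph{action} is
\[
\A_\rho(x):=\int_0^T|\dot\theta(t)|^2\,dt,
\]
with $\A_\rho(x):=+\infty$ if the solution does not exist on all of $[0,T]$.

\section{Main theoretical results}\label{sec:main}

We first state the result on characteristics, and then the convergence theorems.

\subsection{Non-integrability of the action}

\begin{theorem}\label{th:action}
Let $\Phi$ be block-quadratic and let $\rho$ be a control. If $\A_\rho$ is locally integrable on $\Theta$, then $\Psi_{\rho(t)}\equiv0$ for almost every $t\in(0,T)$.
\end{theorem}

\begin{remark}
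This explains why we work at finite width. Suppose that the mean-field equation $\partial_t\mu_t+\operatorname{div}(\mu_t\nabla\Psi_{\rho(t)})=0$, with $\rho(t)=-\nabla L(\int\Phi\,d\mu_t)$, has a solution starting from $\mu_0$ with bounded loss and finite dissipation. The superposition principle \cite[Theorem~8.2.1]{AGS} gives $\int\A_\rho\,d\mu_0<\infty$, so the velocity field vanishes. For block-quadratic units, such a solution therefore exists only if $\mu_0$ is already optimal.
\end{remark}

\subsection{Convergence of the gradient flow}

\begin{theorem}[Every convex loss]\label{th:main}
Let $\Phi$ be block-quadratic. Then, almost surely,
\begin{equation}\label{eq:conv}
\lim_{m\to\infty}L(f^m(T))=L_\star\qquad\text{for every }T>0.
\end{equation}
\end{theorem}

The next result applies for instance to $\Phi(a,w)=a\,w^{\otimes l}$ and to the neurons $x\mapsto a\,(w\cdot x)^l$, for any $l\geq2$.

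\begin{theorem}[Every polynomial unit]\label{th:poly}
Let $\HH$ be finite-dimensional, let $\Phi$ be polynomial, and let $L(f)=\frac12|f-y|^2$. For every $y$ outside a semialgebraic subset of $\HH$ of measure zero, \eqref{eq:conv} holds almost surely.
\end{theorem}

\begin{theorem}[Exact convergence at finite width]\label{th:exact}
In the setting of Theorem~\ref{th:main} or Theorem~\ref{th:poly}, assume that $V$ is finite-dimensional, with orthogonal projection $\Pi_V$, and that for some $\kappa>0$
\begin{equation}\label{eq:PL}
|\Pi_V\nabla L(f)|^2\geq2\kappa\,(L(f)-L_\star)\qquad\text{for all }f\in V.
\end{equation}
There is $\lambda=\lambda(\Phi,\mu_0)>0$ with the following property. Almost surely, for all large $m$, the parameters $\bt^m(t)$ converge as $t\to\infty$ to a point with loss $L_\star$, and
\[
L(f^m(t))-L_\star\leq\big(L(f^m(0))-L_\star\big)\,e^{-2\kappa\lambda t}\qquad\text{for all }t\geq0 .
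\]
\end{theorem}

When $V$ is finite-dimensional, every loss $\frac12|\mathcal Mf-y|^2$ with $\mathcal M$ linear satisfies \eqref{eq:PL}. Tensor completion, tensor sensing and regression with linear attention are therefore covered. For \eqref{eq:cp} we obtain the following statement.

\begin{corollary}
Let $k\geq3$, $y\in\R^{d_1}\otimes\dots\otimes\R^{d_k}$ and $\alpha>0$. Initialize the entries of the vectors $a_{i,j}$ independently with law $\mathcal N(0,\alpha^2m^{-2/k})$. With probability tending to one as $m\to\infty$, the Euclidean gradient flow of \eqref{eq:cp} converges to an exact decomposition of $y$.
\end{corollary}

\begin{proof}
After a linear change of time, $\theta_j:=m^{1/k}(a_{1,j},\dots,a_{k,j})$ solves \eqref{eq:flow} with $\mu_0=\mathcal N(0,\alpha^2I)$. Theorem~\ref{th:exact} applies.
\end{proof}

\begin{remark}
These results do not come from a linearization. For Gaussian initializations the initial tangent kernel is bounded uniformly in $m$, so the loss of the linearized model decreases at a bounded rate, whereas \eqref{eq:conv} holds for arbitrarily small $T$. On the other hand, \eqref{eq:identities} and \eqref{eq:conv} imply $\|\bt^m(T)-\bt^m(0)\|\to0$. All but a vanishing fraction of the units barely move, and the remaining ones fit the target.
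\end{remark}

\section{Proof of the non-integrability of the action}\label{sec:action}

The proof has two parts. Proposition~\ref{prop:cost} shows that the action is not integrable once characteristics blow up, in a precise sense, at a set of times of positive measure. Proposition~\ref{prop:exist} shows that this always happens for block-quadratic units. Until Section~\ref{sec:exist}, the unit may be either block-quadratic or polynomial, because the first part is used again for Theorem~\ref{th:poly}.

\subsection{Notation}

In the polynomial case, set $\C:=\Theta\setminus\{0\}$. In the block-quadratic case, set
\[
\C:=\{(\xi,\omega)\neq0:\ q|\xi|^2\leq2|\omega|^2\}.
\]
In both cases the cone $\C$ is invariant under \eqref{eq:char}. In the second case this is a balance law of the type found in \cite{DHL}: Euler's identity gives $\frac d{dt}|\xi|^2=4\Psi_\rho$ and $\frac d{dt}|\omega|^2=2q\Psi_\rho$, so $2|\omega|^2-q|\xi|^2$ is conserved.

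The map $\Phi$ is analytic near the compact set $\C\cap\{|\theta|=1\}$. By homogeneity, there is $\delta\in(0,\frac14]$ such that $\Phi$ extends holomorphically to each complex ball $B(\theta,3\delta|\theta|)$, $\theta\in\C$, with
\begin{equation}\label{eq:bounds}
|D^j\Phi|\leq C|\theta|^{k-j}\quad\text{on }B(\theta,2\delta|\theta|),\qquad j=0,1,2.
\end{equation}
The extensions agree on overlaps, since these are convex and contain real open sets. Equation~\eqref{eq:char} thus makes sense on the union of these balls, and its solutions depend holomorphically on the initial condition.

If $\theta$ is a characteristic of $\rho$ and $h>0$, then
\begin{equation}\label{eq:scaling}
s\mapsto h^{1/q}\theta(t_0+hs)\quad\text{is a characteristic of}\quad s\mapsto\rho(t_0+hs).
\end{equation}
Finally, put $g_\rho(\theta):=|\theta|^{-k}\Psi_\rho(\theta)$. This function is homogeneous of degree zero and $|g_\rho|\leq C|\rho|$. Along a real nonzero characteristic,
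\begin{equation}\label{eq:radial}
\frac d{dt}|\theta|^{-q}=-qk\,g_{\rho(t)}(\theta).
\end{equation}

\subsection{Constant controls}

Fix $\bar\rho\in\HH$ and write $g=g_{\bar\rho}$. A \emph{critical value} is a value taken by $g$ at a point of $\C$ where $\nabla g=0$. Any other number is a \emph{regular value}.

\begin{lemma}\label{lem:frozen}
\begin{itemize}
\item[(i)] There are finitely many critical values.
\item[(ii)] Along a characteristic of the constant control $\bar\rho$, one has $\frac d{dt}g(\theta)=|\theta|^k|\nabla g(\theta)|^2$. If $g(\theta)$ is constant on an interval, so is $\theta/|\theta|$.
\item[(iii)] The characteristic starting from $x\in\C\cap\{g>0\}$ blows up at a finite time $S(x)$. The function $S$ is continuous and homogeneous of degree $-q$, and
\begin{equation}\label{eq:S}
\frac{|x|^{-q}}{qk\max g}\leq S(x)\leq\frac{|x|^{-q}}{qk\,g(x)}.
\end{equation}
\end{itemize}
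\end{lemma}

\begin{proof}
An analytic function is locally constant on its critical set, so (i) follows by compactness of $\C\cap\{|\theta|=1\}$. For (ii), use $\nabla\Psi_{\bar\rho}=k|\theta|^{q}g\,\theta+|\theta|^k\nabla g$ and $\theta\cdot\nabla g=0$. The bounds \eqref{eq:S} follow from (ii) and \eqref{eq:radial}, and homogeneity follows from \eqref{eq:scaling}.

For continuity, fix $t<S(x)$. For $x'$ near $x$, the characteristic $\theta'$ starting from $x'$ exists up to time $t$, and
\[
0<S(x')-t\leq\frac{|\theta'(t)|^{-q}}{qk\,g(x')}.
\]
Let $x'\to x$, and then $t\uparrow S(x)$.
\end{proof}

\subsection{Escape times}

Recall that almost every $t_1\in(0,T)$ is a Lebesgue point of a control $\rho$, that is, $\int_{t_1-h}^{t_1+h}|\rho-\rho(t_1)|=o(h)$.

\begin{definition}
A characteristic $\theta:[0,t_1)\to\C$ \emph{escapes at time $t_1$ with level $\ell$} if $t_1$ is a Lebesgue point of $\rho$, if $|\theta(t)|\to\infty$ as $t\uparrow t_1$, and if
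\[
\ell:=\liminf_{t\uparrow t_1}g_{\rho(t_1)}(\theta(t))>0 .
\]
\end{definition}

\begin{lemma}[Profile of an escape]\label{lem:profile}
Let $\theta$ escape at time $t_1$ with level $\ell$, and let $g=g_{\rho(t_1)}$. Then $\ell$ is a critical value of $g$, and $|\theta(t)|^{-q}\sim qk\ell\,(t_1-t)$. Every sequence $h_n\downarrow0$ has a subsequence along which
\[
h_n^{1/q}\theta(t_1+h_ns)\longrightarrow(qk\ell|s|)^{-1/q}u
\]
locally uniformly in $s<0$, where $u\in\C$ is a unit vector with $g(u)=\ell$ and $\nabla g(u)=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:radial} and the Lebesgue property,
\begin{equation}\label{eq:rate}
|\theta(t)|^{-q}=qk\int_t^{t_1}g(\theta(s))\,ds+o(t_1-t).
\end{equation}
So $|\theta(t)|^{-q}$ is comparable to $t_1-t$. By \eqref{eq:scaling} and the Arzel\`a--Ascoli theorem, the rescaled curves converge along a subsequence to a characteristic $\bar\theta:(-\infty,0)\to\C$ of the constant control $\rho(t_1)$.

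Suppose that $g(\theta(t))$ does not converge. Choose $\ell<\gamma<\gamma'<\limsup g(\theta(t))$ with $\gamma$ regular. There are times $\tau_n'<\tau_n$ tending to $t_1$ such that $g(\theta)$ equals $\gamma'$ at $\tau_n'$, equals $\gamma$ at $\tau_n$, and is at least $\gamma$ in between. Take $h_n=t_1-\tau_n$. Then $g(\bar\theta(-1))=\gamma$, and Lemma~\ref{lem:frozen}(ii) gives $g(\bar\theta)\leq\gamma$ on $[-2,-1]$ and $g(\bar\theta(-2))<\gamma$. For large $n$, the first inequality excludes $\tau_n'\geq t_1-2h_n$, and the second excludes $\tau_n'<t_1-2h_n$. This is a contradiction.

Hence $g(\theta(t))\to\ell$, and $g(\bar\theta)\equiv\ell$ for every limit $\bar\theta$. We conclude with \eqref{eq:rate} and Lemma~\ref{lem:frozen}(ii).
\end{proof}

A small measurable perturbation can stop a given blow-up. The next lemma shows that an arc of blowing-up trajectories still produces many escape times. It combines the use of regular level sets as barriers, as in \cite{CB}, with a shooting argument in the manner of Wa\.zewski \cite{Waz}.

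\begin{lemma}[Persistence of escape times]\label{lem:persist}
Let $\bar\rho\in\HH$ and $\gamma_0\geq0$, and let $g$ and $S$ be associated with $\bar\rho$. Let $\alpha$ be a continuous map from a compact interval to $\C$ such that $g\circ\alpha>\gamma_0$ and $S\circ\alpha$ is not constant. Then there are $\eps,\beta,H>0$ with the following property. Let $\rho$ be a control on $(0,H)$ and $\tilde\alpha$ a continuous arc in $\C$ with
\[
\int_0^H|\rho-\bar\rho|\leq\eps,\qquad\sup|\tilde\alpha-\alpha|\leq\eps .
\]
Then, for every $t_1$ in a subset of $(0,H)$ of measure at least $\beta$, some characteristic of $\rho$ starting on $\tilde\alpha$ escapes at time $t_1$ with level larger than $\gamma_0$.
\end{lemma}

\begin{proof}
Choose $\gamma_0<\gamma'<\gamma<\min g\circ\alpha$ with $\gamma$ regular. Choose $\eta\in(0,\frac14]$ and a compact interval $J\subset(0,\infty)$ of positive length such that the range of $S\circ\alpha$ contains $[(1-2\eta)t,(1+2\eta)t]$ for all $t\in J$. Let $H>\max J$. By \eqref{eq:S}, the set
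\[
K:=\{x\in\C:\ g(x)\geq\gamma,\ |S(x)-1|\leq\eta\}
\]
is compact. We say that an arc \emph{crosses at scale $h$} if it lies in $h^{-1/q}K$ and $S$ takes both values $(1\pm\eta)h$ on it.

\medskip
\noindent\emph{Step 1: halving the scale.}
The flow of $\bar\rho$ starting from $K$ exists on $[0,\frac12]$. It keeps $g\geq\gamma$ and lowers $S$ by exactly $\frac12$. At time $\frac12$ one has $g>\gamma$, because $\gamma$ is regular. By compactness and Gronwall's lemma, there is $\eps_1>0$ such that, whenever $\int_0^{1/2}|\rho-\bar\rho|\leq\eps_1$, every characteristic of $\rho$ starting from $K$ satisfies
\[
g(\theta)\geq\gamma'\ \text{ and }\ |\theta|\geq c\quad\text{on }[0,\tfrac12],\qquad
g(\theta(\tfrac12))\geq\gamma,\qquad
\big|S(\theta(\tfrac12))-S(\theta(0))+\tfrac12\big|\leq\tfrac\eta2 .
\]
Consider an arc crossing at scale $1$. On its image at time $\frac12$, the function $S$ takes a value at most $(1-\eta)/2$ and a value at least $(1+\eta)/2$. This image therefore contains a subarc crossing at scale $\frac12$. We reduce $\eps_1$ so that $|g_{\rho'}-g|<\gamma'-\gamma_0$ uniformly whenever $|\rho'-\bar\rho|\leq\eps_1$.

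\medskip
\noindent\emph{Step 2: shooting.}
Let $E$ be the set of Lebesgue points $t_1\in J$ such that
\[
\int_{t_1-h}^{t_1}|\rho-\bar\rho|\leq\eps_1h\qquad\text{for all }h\in(0,t_1].
\]
The Hardy--Littlewood maximal inequality gives $|J\setminus E|\leq C\eps/\eps_1$. So $|E|\geq\beta:=|J|/2$ if $\eps$ is small. For small $\eps$, the arc $\tilde\alpha$ also contains, for each $t\in J$, a subarc crossing at scale $t$.

Fix $t_1\in E$ and put $h_j=2^{-j}t_1$. Step~1, rescaled by \eqref{eq:scaling}, yields nested compact parameter intervals whose images at time $t_1-h_j$ cross at scale $h_j$. A common point of these intervals gives a characteristic on $[0,t_1)$ with $g(\theta)\geq\gamma'$, and with $|\theta|\geq ch_j^{-1/q}$ on $[t_1-h_j,t_1-h_{j+1}]$. Since $|\rho(t_1)-\bar\rho|\leq\eps_1$, it escapes at time $t_1$ with level larger than $\gamma_0$.
\end{proof}

\subsection{Complex perturbations of a characteristic}

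Let $x\in\C$, let $v\in\Theta$ be a unit vector, and let $\theta(t;z)$ be the characteristic starting from $x+zv$, with $z\in\mathbb C$. As long as $\theta(t;0)$ exists, let $r(t)$ be the supremum of the radii $r$ such that, for all $|z|\leq r$, the characteristic exists on $[0,t]$ and
\begin{equation}\label{eq:tube}
|\theta(t';z)-\theta(t';0)|\leq\delta\,|\theta(t';0)|\qquad\text{for all }t'\leq t .
\end{equation}

\begin{lemma}\label{lem:radius}
The function $r$ is positive and nonincreasing, and $r(0)=\delta|x|$. Moreover:
\begin{itemize}
\item[(i)] $|\theta(t;z)-\theta(t;0)|\leq\delta\,\dfrac{|z|}{r(t)}\,|\theta(t;0)|$ for $|z|\leq r(t)$;
\item[(ii)] equality holds in \eqref{eq:tube} for some $t'\leq t$ and some $|z|\leq r(t)$.
\end{itemize}
\end{lemma}

\begin{proof}
The tube \eqref{eq:tube} is a compact subset of the domain of the vector field. By continuous dependence, $r(t)$ is positive and the supremum is attained. If \eqref{eq:tube} were always strict for $|z|\leq r(t)$, the radius could be increased, which proves (ii). Item (i) is the Schwarz lemma.
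\end{proof}

We use this lemma twice. In both cases we select times at which $r$ has been decreasing at a definite rate over every earlier interval, as in Pliss's lemma \cite{Pliss}. We then rescale to extract a nonconstant holomorphic limit, as in Zalcman's lemma \cite{Zal}.

\subsection{Action along an escaping segment}

\begin{definition}
A compact segment $\Gamma$ of positive length in the interior of $\C$ is \emph{escaping} if, for every sufficiently small $e\in\Theta$, the escape times of the characteristics starting on $\Gamma+e$ contain a set of positive measure.
\end{definition}

\begin{proposition}\label{prop:cost}
If the control $\rho$ admits an escaping segment, then $\A_\rho$ is not locally integrable.
\end{proposition}

\begin{proof}
Let $I$ be a bounded open interval and $v$ a unit vector. Assume that $x+Iv\subset\C$, and that the escape times of the characteristics starting on $x+Iv$ contain a set of positive measure. By Fubini's theorem, it suffices to prove that
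\begin{equation}\label{eq:line}
\int_I\A_\rho(x+zv)\,dz=+\infty .
\end{equation}

\noindent\emph{Step 1: choice of the characteristic.}
For $\gamma\geq0$, let $\T_\gamma$ be the set of times at which some $\theta(\cdot;z)$, $z\in I$, escapes with level larger than $\gamma$. It is the projection of a Borel subset of $(0,T)\times I$, hence Lebesgue measurable. For each rational $\gamma$, the set $\T_\gamma$ has density zero at almost every point of its complement. Since $|\T_0|>0$, we can choose $t_1\in\T_0$ outside these countably many exceptional sets.

Let $g$ and $S$ be associated with the constant control $\rho(t_1)$. By Lemmas~\ref{lem:frozen}(i) and~\ref{lem:profile}, only finitely many levels are possible at time $t_1$. Among the characteristics from $x+Iv$ that escape at $t_1$, choose one with the largest level $\ell$. After translating $I$, it corresponds to $z=0$. By construction,
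\begin{equation}\label{eq:density}
\T_\gamma\text{ has density zero at }t_1\text{ for every }\gamma>\ell .
\end{equation}

\noindent\emph{Step 2: a lower bound on the radius.}
Let $\bar r(h):=r(t_1-h)$ and $p:=1+1/q$. We claim that
\begin{equation}\label{eq:claim}
\bar r(h)\geq c\,h^p\qquad\text{for }0<h\leq t_1 .
\end{equation}
Suppose not. For large $n$, choose $h_n\in[1/n,t_1]$ at which $\bar r(h)h^{-p}$ is at most twice its infimum over $[1/n,t_1]$, and put $r_n:=\bar r(h_n)$. Then $h_n\to0$, $r_n\to0$, and $\bar r(h)\geq\frac12(h/h_n)^pr_n$ for $h\in[h_n,t_1]$. Define
\[
\theta_n(s;\zeta):=h_n^{1/q}\,\theta(t_1+h_ns;\,r_n\zeta).
\]
For $-t_1/h_n\leq s\leq-4$, this map is holomorphic in $|\zeta|<2$, and Lemma~\ref{lem:radius}(i) gives
\begin{equation}\label{eq:decay}
|\theta_n(s;\zeta)-\theta_n(s;0)|\leq2\delta\,|\zeta|\,|s|^{-p}\,|\theta_n(s;0)| .
\end{equation}
By Lemma~\ref{lem:radius}(ii), there are $s_n\leq-1$ and $|\zeta_n|\leq1$ with
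\[
|\theta_n(s_n;\zeta_n)-\theta_n(s_n;0)|=\delta\,|\theta_n(s_n;0)|.
\]
Inequality \eqref{eq:decay} forces $s_n\in[-4,-1]$. On this interval $|\theta_n(s;0)|$ is bounded above and below, by Lemma~\ref{lem:profile}. Gronwall's lemma and \eqref{eq:bounds} then give
\[
|\theta_n(-4;\zeta_n)-\theta_n(-4;0)|\geq c .
\]

By the theorems of Montel and Arzel\`a--Ascoli, a subsequence of $\theta_n$ converges locally uniformly on $(-\infty,-4]\times\{|\zeta|<2\}$. The limit $\bar\theta$ is a holomorphic family of characteristics of the constant control $\rho(t_1)$. It satisfies \eqref{eq:decay}, the map $\bar\theta(-4;\cdot)$ is not constant, and $\bar\theta(s;0)=(qk\ell|s|)^{-1/q}u$ as in Lemma~\ref{lem:profile}.

Let $\zeta>0$ be real and small, so that $\bar\theta(-4;\zeta)\neq\bar\theta(-4;0)$. The curve $\bar\theta(\cdot;\zeta)$ is real and lies in $\C$. By \eqref{eq:decay}, its direction tends to $u$ as $s\to-\infty$. Hence $g(\bar\theta(s;\zeta))\geq\ell$, by Lemma~\ref{lem:frozen}(ii). Consider
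\[
d(s):=|\bar\theta(s;\zeta)|^{-q}-qk\ell|s| .
\]
By \eqref{eq:decay}, $d(s)=O(|s|^{1-p})$, which tends to zero as $s\to-\infty$ because $p>1$. By \eqref{eq:radial}, $d'=-qk\,(g(\bar\theta)-\ell)\leq0$. Thus $d(-4)\leq0$.

If $g(\bar\theta(-4;\zeta))$ were equal to $\ell$, then $g$ would be constant along the curve, its direction would be $u$, and $d$ would vanish. The curve would coincide with $\bar\theta(\cdot;0)$, which is excluded. Therefore $g(\bar\theta(-4;\zeta))>\ell$, and \eqref{eq:S} yields
\[
S(\bar\theta(-4;\zeta))<4=S(\bar\theta(-4;0)).
\]
Since $S$ is continuous, there are $0<\zeta_1<\zeta_2$ such that $S$ is not constant on the arc $\bar\theta(-4;[\zeta_1,\zeta_2])$. On this arc, $g>\gamma_0$ for some $\gamma_0>\ell$.

We apply Lemma~\ref{lem:persist} to this arc. The arcs $\theta_n(-4;\cdot)$ converge to it uniformly, and the controls $s\mapsto\rho(t_1+h_n(s-4))$ converge to $\rho(t_1)$ in $L^1(0,H)$. Moreover $r_n[\zeta_1,\zeta_2]\subset I$ for large $n$. Undoing the scaling, we obtain
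\[
\big|\T_{\gamma_0}\cap[t_1-4h_n,\,t_1+Hh_n]\big|\geq\beta h_n
\]
for large $n$. This contradicts \eqref{eq:density}, and \eqref{eq:claim} is proved.

\medskip
\noindent\emph{Step 3: conclusion.}
Let $h$ be small and let $z$ be real with $|z|\leq c\,h^p$. By \eqref{eq:claim}, inequality \eqref{eq:tube} holds up to time $t_1-h$. Since $\delta\leq\frac14$, Lemma~\ref{lem:profile} gives
\[
|\theta(t_1-h;z)|-|\theta(t_1-5^qh;z)|\geq\big(\tfrac12+o(1)\big)(qk\ell h)^{-1/q}.
\]
By the Cauchy--Schwarz inequality, $\A_\rho(x+zv)\geq c\,h^{-1-2/q}$. The integral in \eqref{eq:line} is therefore at least $c\,h^{p-1-2/q}=c\,h^{-1/q}$. Letting $h\to0$ completes the proof.
\end{proof}

\subsection{Existence of an escaping segment}\label{sec:exist}

Now let $\Phi$ be block-quadratic, and let $\rho$ be a control such that $\Psi_{\rho(t)}\not\equiv0$ on a set of times of positive measure. Write
\[
\Psi_{\rho(t)}(\xi,\omega)=\tfrac12\,\xi^\top B_t(\omega)\,\xi ,
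\]
where $B_t(\omega)$ is real, symmetric, and homogeneous of degree $q$ in $\omega$. The integrals $\int_0^t\Psi_{\rho(s)}(\theta)\,ds$ do not all vanish. Since the range of $\Phi$ is symmetric, one of them is positive. Hence there are $t_*\in(0,T)$ and unit vectors $\xi_0,\omega_0$ such that
\[
b:=\frac13\int_0^{t_*}\xi_0^\top B_t(\omega_0)\,\xi_0\,dt>0 .
\]

The points $(0,\omega)$ are equilibria for every control. The next lemma shows that some of them, far from the origin, are strongly unstable, however the control oscillates. Its proof is the classical argument behind Bernstein's inequality for functions of exponential type \cite{Boas}.

\begin{lemma}\label{lem:linear}
Let $M(\Lambda)$ be the fundamental matrix at time $t_*$ of $\dot\xi=\Lambda B_t(\omega_0)\xi$. There is a sequence $\Lambda_n\to+\infty$ such that $|M(\Lambda_n)\xi_0|\geq e^{2b\Lambda_n}$.
\end{lemma}

\begin{proof}
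The function $F(\Lambda):=e^{-2b\Lambda}\,\xi_0^\top M(\Lambda)\xi_0$ is entire and of exponential type, with $F(0)=1$ and $F'(0)=b>0$. For imaginary $\Lambda$, the matrix $M(\Lambda)$ is unitary, so $|F|\leq1$ on the imaginary axis.

If the conclusion failed, $F$ would also be bounded on the positive real axis. By the Phragm\'en--Lindel\"of principle in the two adjacent quadrants, $F$ would be bounded on the right half-plane, and hence bounded there by $1$. This is incompatible with $F(0)=1$ and $F'(0)>0$.
\end{proof}

\begin{proposition}\label{prop:exist}
The control $\rho$ admits an escaping segment.
\end{proposition}

\begin{proof}
Put $h_n:=1/\Lambda_n$, $u:=(0,\omega_0)$, $v:=(\xi_0,0)$ and $x_n:=h_n^{-1/q}u$. Let $\theta^n(t;z)$ be the characteristic starting from $x_n+zv$, so that $\theta^n(t;0)=x_n$. Let $r_n(t)$ be the corresponding radius, and define
\[
P_n(t):=h_n\log\frac{r_n(0)}{r_n(t)} .
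\]

\noindent\emph{Step 1: decay of the radius.}
The function $P_n$ is nondecreasing and vanishes at $0$. Since $\partial_z\theta^n(t_*;0)=(M(\Lambda_n)\xi_0,0)$, Lemmas~\ref{lem:radius}(i) and~\ref{lem:linear} give $P_n(t_*)\geq2b$.

By \eqref{eq:bounds}, $|\nabla\Psi_{\rho(t)}(\theta)|\leq C_0\Lambda_n|\theta-x_n|$ on $B(x_n,2\delta|x_n|)$, with $C_0$ independent of $n$. For $t<t'$, Lemma~\ref{lem:radius}(i) at time $t$ and Gronwall's lemma show that
\[
r_n(t')\geq e^{-C_0\Lambda_n(t'-t)}\,r_n(t).
\]
Thus $P_n$ is $C_0$-Lipschitz.

\medskip
\noindent\emph{Step 2: choice of the times.}
Let $b':=b/t_*$. Let $E_n\subset[0,t_*]$ be the set where $P_n(t)-b't$ equals its running maximum. This running maximum is $C_0$-Lipschitz, is locally constant outside $E_n$, and increases by at least $b$ on $[0,t_*]$. Hence $|E_n|\geq b/C_0$.

By the theorems of Lusin and Egorov, there is a compact set $Q\subset(0,T)$ with $|(0,T)\setminus Q|<b/C_0$ such that $\rho|_Q$ is continuous and $\frac1h\int_{t-h}^{t+h}|\rho-\rho(t)|\to0$ uniformly for $t\in Q$. Choose $\tau_n\in E_n\cap Q$. Along a subsequence, $\tau_n\to\bar\tau\in Q$, and
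\begin{equation}\label{eq:controls}
\rho(\tau_n+h_n\,\cdot\,)\longrightarrow\bar\rho:=\rho(\bar\tau)\qquad\text{in }L^1_{\rm loc}(\R;\HH).
\end{equation}
Since $\tau_n\in E_n$, we also have $r_n(\tau_n+h_ns)\geq e^{-b's}r_n(\tau_n)$ for $-\tau_n/h_n\leq s\leq0$.

\medskip
\noindent\emph{Step 3: the limit family.}
Define $\theta_n(s;\zeta):=h_n^{1/q}\theta^n(\tau_n+h_ns;\,r_n(\tau_n)\zeta)$. Lemma~\ref{lem:radius}(i) gives
\begin{equation}\label{eq:unstable}
|\theta_n(s;\zeta)-u|\leq\delta\,|\zeta|\,e^{b's}\qquad\text{for }-\tau_n/h_n\leq s\leq0,\quad|\zeta|\leq e^{-b's}.
\end{equation}
The equality in Lemma~\ref{lem:radius}(ii) can therefore occur only at $s=0$. So $|\theta_n(0;\zeta_n)-u|=\delta$ for some $|\zeta_n|\leq1$, and $|\theta_n(-1;\zeta_n)-u|\geq\delta e^{-C_0}$ by Gronwall's lemma.

A subsequence of $\theta_n$ converges locally uniformly on $(-\infty,-1]\times\{|\zeta|<e^{b'}\}$. The limit $\bar\theta$ is a holomorphic family of characteristics of $\bar\rho$, it satisfies \eqref{eq:unstable}, and $\bar\theta(-1;\cdot)$ is not constant.

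For small real $\zeta>0$, the point $\bar\theta(-1;\zeta)$ lies in the interior of $\C$ and differs from $u$. The curve $\bar\theta(\cdot;\zeta)$ is then a nonconstant gradient trajectory of $\Psi_{\bar\rho}$ that tends to $u$ as $s\to-\infty$. Since $\Psi_{\bar\rho}(u)=0$, we get $g_{\bar\rho}(\bar\theta(-1;\zeta))>0$. As $u$ is an equilibrium, $S(\bar\theta(-1;\zeta))\to\infty$ when $\zeta\downarrow0$. Hence some arc $\bar\theta(-1;[\zeta_1,\zeta_2])$, with $0<\zeta_1<\zeta_2$, satisfies the assumptions of Lemma~\ref{lem:persist} with $\gamma_0=0$. Let $\eps$ and $H$ be given by that lemma.

Fix $n$ so large that $\theta_n(-1;[\zeta_1,\zeta_2])$ lies in the interior of $\C$, within $\eps/2$ of this arc, and that $\int_{-1}^{H-1}|\rho(\tau_n+h_ns)-\bar\rho|\,ds\leq\eps$. This is possible by \eqref{eq:controls}. The segment
\[
\Gamma:=x_n+r_n(\tau_n)[\zeta_1,\zeta_2]\,v
\]
lies in the interior of $\C$, by the balance law. By continuous dependence, the rescaled image at time $\tau_n-h_n$ of any small translate of $\Gamma$ is within $\eps$ of the limit arc. Lemma~\ref{lem:persist} shows that $\Gamma$ is escaping.
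\end{proof}

Theorem~\ref{th:action} follows from Propositions~\ref{prop:cost} and~\ref{prop:exist}.

\section{Proof of convergence}\label{sec:conv}

Almost surely, the measures $\mu_0^m:=\frac1m\sum_{j\leq m}\delta_{\theta_j^0}$ converge weakly to $\mu_0$, and their moments of order $k$ converge. We fix such a realization, and the rest of the argument is deterministic. The function $|\theta|^k$ is then uniformly integrable for $(\mu_0^m)$. In particular,
\[
\|\bt^m(0)\|^2\to\int|\theta|^2d\mu_0,\qquad f^m(0)\to f_0:=\int\Phi\,d\mu_0,\qquad L_0:=\sup_mL(f^m(0))<\infty .
\]
A nonnegative function with Lipschitz gradient satisfies $|\nabla L|^2\leq CL$. The residuals $\rho^m(t)$ are therefore bounded uniformly in $m$ and $t$.

\subsection{Weak limits of the residual}

Fix $T>0$. Every subsequence of $(\rho^m)$ has a further subsequence converging weakly in $L^2(0,T;\HH)$ to a control $\rho$. It suffices to prove \eqref{eq:conv} along such a subsequence, which we do not relabel.

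\begin{lemma}\label{lem:limit}
The action $\A_\rho$ is locally integrable. If moreover $\Psi_{\rho(t)}\equiv0$ for almost every $t$, then
\[
\liminf_{m\to\infty}\|\bt^m(T)\|^2\geq\int|\theta|^2d\mu_0 .
\]
\end{lemma}

\begin{proof}
Let $x_m\to x$, and consider a subsequence along which $\A_{\rho^m}(x_m)$ is bounded. The characteristics $\vartheta_m$ of $\rho^m$ starting from $x_m$ are bounded in $H^1(0,T)$. After extraction, they converge uniformly and weakly in $H^1$ to a curve $\vartheta$. Since $D\Phi(\vartheta_m)\to D\Phi(\vartheta)$ uniformly, we can pass to the limit in
\[
\vartheta_m(t)=x_m+\int_0^tD\Phi(\vartheta_m(s))^*\rho^m(s)\,ds .
\]
So $\vartheta$ is the characteristic of $\rho$ starting from $x$. It follows that
\begin{equation}\label{eq:lsc}
\A_\rho(x)\leq\liminf_m\A_{\rho^m}(x_m)\qquad\text{whenever }x_m\to x .
\end{equation}
The same argument with a fixed control shows that $\A_\rho$ is lower semicontinuous, hence measurable.

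By Skorokhod's representation theorem, there are random variables $X_m\sim\mu_0^m$ and $X\sim\mu_0$ with $X_m\to X$ almost surely. By \eqref{eq:identities},
\[
\mathbb E\,\A_{\rho^m}(X_m)=\int_0^T\|\dot\bt^m\|^2\,dt\leq L_0 .
\]
Fatou's lemma and \eqref{eq:lsc} give $\int\A_\rho\,d\mu_0\leq L_0$. Local integrability follows from Hypothesis~\ref{hyp}(iii).

Assume now that the limiting field vanishes, so that its characteristics are constant. Let $Y_m$ be the position at time $T$ of the characteristic of $\rho^m$ starting from $X_m$. By the first paragraph, $Y_m\to X$ along any subsequence on which the action is bounded. Hence, for every $\eps>0$,
\[
\liminf_m\big(|Y_m|^2+\eps\A_{\rho^m}(X_m)\big)\geq|X|^2 .
\]
Fatou's lemma gives $\liminf\|\bt^m(T)\|^2+\eps L_0\geq\mathbb E|X|^2$, and we let $\eps\to0$.
\end{proof}

\subsection{Convergence for block-quadratic units}

\begin{proof}[Proof of Theorem~\ref{th:main}]
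By Lemma~\ref{lem:limit} and Theorem~\ref{th:action}, $\rho(t)$ is orthogonal to $V$ for almost every $t$. Let $f\in V$. Convexity gives $L(f^m)-L(f)\leq\langle\rho^m,f-f^m\rangle$. We integrate over $[0,T]$, using \eqref{eq:identities} and the monotonicity of the loss:
\[
T\big(L(f^m(T))-L(f)\big)\leq\int_0^T\langle\rho^m,f\rangle\,dt-\frac{\|\bt^m(T)\|^2-\|\bt^m(0)\|^2}{2k}.
\]
The integral tends to zero. By Lemma~\ref{lem:limit}, the upper limit of the right-hand side is at most zero. Thus $\limsup L(f^m(T))\leq L(f)$ for all $f\in V$. Since $f^m(T)\in V$, this proves \eqref{eq:conv}.
\end{proof}

\subsection{Convergence for polynomial units}

Without a quadratic block, Proposition~\ref{prop:exist} is not available. We show instead that, for generic targets, the limiting residual is almost constant near $t=0$. The argument is related to the Sard theorem for asymptotic critical values of Kurdyka, Orro and Simon \cite{KOS}. We use the standard properties of semialgebraic sets \cite{BCR}: stability under first-order definitions, semialgebraic choice, and generic smoothness.

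Replacing $y$ by $\Pi_Vy$ changes $L$ by a constant on $V$ and does not change the flow. We may thus assume that $\HH=V=\R^N$ and $L_\star=0$. Let $\Z$ be the set of pairs $(f,\rho)\in\R^N\times\R^N$ such that, for every $\eps>0$, there are $\rho'\in\R^N$ and $x_0,\dots,x_N\in\Theta$ with
\begin{equation}\label{eq:Z}
|\rho'-\rho|+\Big|\sum_{i=0}^N\Phi(x_i)-f\Big|+\sum_{i=0}^N|x_i|\,|\nabla\Psi_{\rho'}(x_i)|<\eps .
\end{equation}
This set is semialgebraic. Allowing finitely many points with nonnegative weights in \eqref{eq:Z} gives the same set. Indeed, Carath\'eodory's theorem for cones in $\R^{N+1}$ reduces the number of points to $N+1$, and the weights can be absorbed because both summands are homogeneous of degree $k$.

\begin{lemma}\label{lem:generic}
There is a semialgebraic null set $\mathcal Y\subset\R^N$ such that, for $y\notin\mathcal Y$, distinct vectors $\rho$ with $(y-\rho,\rho)\in\Z$ have distinct norms.
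\end{lemma}

\begin{proof}
We first show that $\langle\rho,\partial_sf\rangle=0$ along any semialgebraic $C^1$ curve $s\mapsto(f(s),\rho(s))$ in $\Z$. Choose semialgebraic functions $\rho'(s,\eps)$ and $x_i(s,\eps)$ satisfying \eqref{eq:Z}. We use Puiseux's theorem with parameters \cite{Paw}. It states that every interval contains a subinterval $J$ on which, for some integer $\nu\geq1$ and all small $\eps$, each coordinate of $x_i$ is either zero or of the form $\eps^{l/\nu}U(s,\eps^{1/\nu})$. Here $l\in\mathbb Z$, and $U$ is analytic and nonvanishing near $J\times\{0\}$.

For fixed $s\in J$, it follows that $|\partial_sx_i|\leq C|x_i|$ as $\eps\to0$. Moreover, $\sum_i\Phi(x_i)$ is a Laurent series in $\eps^{1/\nu}$, jointly analytic up to a power of $\eps$, and it tends to $f(s)$. It therefore has no negative powers, and its derivative in $s$ tends to $\partial_sf$. Consequently,
\[
\langle\rho,\partial_sf\rangle=\lim_{\eps\to0}\sum_i\nabla\Psi_{\rho'}(x_i)\cdot\partial_sx_i=0 .
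\]
This holds for a dense set of $s$, and by continuity for all $s$.

Let $\mathcal Y$ be the set of $y$ for which the conclusion fails. It is semialgebraic, so it suffices to show that its interior is empty. Otherwise, on some ball there are semialgebraic $C^1$ maps $\rho_1(y)\neq\rho_2(y)$ with $|\rho_1|=|\rho_2|$ and $(y-\rho_i(y),\rho_i(y))\in\Z$. The first part, applied along lines, gives $\nabla_y\frac12|\rho_i|^2=\rho_i$. Hence $\rho_1=\rho_2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:poly}]
Let $y\notin f_0+\mathcal Y$. Here $\rho^m=y-f^m$. By Helly's theorem, we may assume that $L(f^m(t))$ converges for each $t\in[0,T]$ to a nonincreasing function $L_\infty(t)$. Suppose, for a contradiction, that $\bar L:=L_\infty(0+)>0$. Set
\[
R_m(t):=\|\bt^m(t)-\bt^m(0)\|,\qquad G_m(t):=\|\dot\bt^m(t)\|,
\]
\[
Z:=\{\rho:\ (y-f_0-\rho,\rho)\in\Z,\ |\rho|^2=2\bar L\}.
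\]
By Lemma~\ref{lem:generic}, $Z$ has at most one element.

\medskip
\noindent\emph{Step 1: almost critical states.}
Consider a sequence of widths $m\to\infty$ and of times along which $R_m\to0$, $R_mG_m\to0$ and $L(f^m)\to\bar L$. We claim that all cluster points of the corresponding residuals lie in $Z$.

For $\eps\in(0,1)$, let $\mathcal J:=\{j\leq m:|\theta_j-\theta_j^0|>\eps|\theta_j^0|\}$. Then
\[
\frac1m\sum_{j\in\mathcal J}|\theta_j|\,|\nabla\Psi_{\rho^m}(\theta_j)|\leq\Big(1+\frac1\eps\Big)R_mG_m\to0,\qquad
\frac1m\sum_{j\in\mathcal J}|\theta_j^0|^2\leq\frac{R_m^2}{\eps^2}\to0 .
\]
By uniform integrability, $\frac1m\sum_{j\in\mathcal J}|\theta_j^0|^k\to0$ as well. For $j\notin\mathcal J$, we have $|\Phi(\theta_j)-\Phi(\theta_j^0)|\leq C\eps|\theta_j^0|^k$. Therefore
\[
\limsup\Big|f^m-f_0-\frac1m\sum_{j\in\mathcal J}\Phi(\theta_j)\Big|\leq C\eps .
\]
Since $\eps$ is arbitrary, the claim follows.

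As the residuals are bounded, we deduce that for every $\eps>0$ there is $\eps'>0$ such that the conditions
\begin{equation}\label{eq:good}
m\geq1/\eps',\qquad R_m(t)\leq\eps',\qquad R_m(t)G_m(t)\leq\eps',\qquad|L(f^m(t))-\bar L|\leq\eps'
\end{equation}
imply that $Z$ is nonempty and $\operatorname{dist}(\rho^m(t),Z)\leq\eps$.

\medskip
\noindent\emph{Step 2: the residual near time zero.}
Let $e(h):=\bar L-L_\infty(h)$, which tends to zero with $h$. For $0<\tau<h$, \eqref{eq:identities} gives
\[
\int_0^hG_m\leq\sqrt{\tau L_0}+\sqrt{h\big(L(f^m(\tau))-L(f^m(h))\big)} .
\]
Letting $m\to\infty$ and then $\tau\to0$, we get $\limsup_m\int_0^hG_m\leq\sqrt{h\,e(h)}$. Since $R_m\leq\int_0^hG_m$ on $[0,h]$, it follows that $\limsup_m\int_0^hR_mG_m\leq h\,e(h)$.

Thus, for small $h$, conditions \eqref{eq:good} hold on $[0,h]$ outside a set of measure at most $h\,e(h)/\eps'+o(1)$ as $m\to\infty$. In particular $Z=\{\bar\rho\}$ for some $\bar\rho\neq0$. By weak lower semicontinuity,
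\[
\frac1h\int_0^h|\rho-\bar\rho|\leq\liminf_m\frac1h\int_0^h|\rho^m-\bar\rho|\leq\eps+\frac{C\,e(h)}{\eps'} .
\]
Hence the controls $s\mapsto\rho(hs)$ converge to $\bar\rho$ in $L^1_{\rm loc}([0,\infty))$ as $h\to0$.

\medskip
\noindent\emph{Step 3: conclusion.}
The range of $\Phi$ is symmetric and spans $\R^N$, so $g_{\bar\rho}(u)>0$ for some $u\neq0$. The function $S$ is not constant on the radial segment $[u,2u]$. By Lemma~\ref{lem:persist} and \eqref{eq:scaling}, the segment $h^{-1/q}[u,2u]$ is escaping for small $h$. Proposition~\ref{prop:cost} now contradicts Lemma~\ref{lem:limit}. Hence $\bar L=0$, and $L_\infty(T)=0$.
\end{proof}

\subsection{Convergence of the parameters}

Once the loss is small, we conclude with a standard local Polyak--\L{}ojasiewicz argument, see for instance \cite{OS}.

\begin{proof}[Proof of Theorem~\ref{th:exact}]
For a unit vector $e\in V$, set $\chi_e(\theta):=(1-|\theta|)_+|\nabla\Psi_e(\theta)|^2$. These functions are bounded and Lipschitz, uniformly in $e$. None of them vanishes identically, because $\Psi_e$ is homogeneous and nonzero. By compactness, $\int\chi_e\,d\mu_0\geq3\lambda$ for some $\lambda>0$ and all $e$. Since $\chi_e$ is a quadratic form in $e$ and $V$ is finite-dimensional, $\int\chi_e\,d\mu_0^m\geq2\lambda$ for all $e$ when $m$ is large.

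Hence there is $R>0$, independent of $m$, such that $\frac1m\sum_j|\nabla\Psi_e(\theta_j)|^2\geq\lambda$ for all $e$ whenever $\|\bt^m-\bt^m(0)\|\leq R$. Write $\Delta:=L(f^m)-L_\star$. In this ball, \eqref{eq:identities} and \eqref{eq:PL} give
\begin{equation}\label{eq:local}
-\dot\Delta=\|\dot\bt^m\|^2\geq2\kappa\lambda\Delta,\qquad\text{and so}\qquad
\|\dot\bt^m\|\leq-\frac d{dt}\sqrt{\frac{2\Delta}{\kappa\lambda}}
\end{equation}
as long as $\Delta>0$. If $\Delta$ vanishes, the flow is stationary.

Choose $\tau>0$ with $\sqrt{\tau L_0}\leq R/3$. On $[0,\tau]$ the trajectory has length at most $R/3$. By \eqref{eq:conv}, $\sqrt{2\Delta(\tau)/(\kappa\lambda)}\leq R/3$ for large $m$. By \eqref{eq:local}, the length of the trajectory after time $\tau$ is at most $R/3$ for as long as it stays in the ball. It therefore never leaves the ball, has finite length, and converges. The exponential bound follows from \eqref{eq:local}.
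\end{proof}

\section{Conclusion and perspectives}

For block-quadratic units of degree larger than two, plain gradient flow in the mean-field scaling reaches the infimum of every smooth convex loss as the width grows. The convergence assumption of the existing theory is not needed. For finite-dimensional least squares, and in particular for the CP decomposition of any tensor, the parameters converge to an exact minimizer at finite width. General homogeneous polynomial units behave in the same way for almost every target.

The results have several limits. They concern continuous time, rely on the unbounded support of the initialization, and give no estimate of the width, which we expect to be very large for small variances. We do not know whether the exceptional targets in Theorem~\ref{th:poly} can be removed. Finally, the proof needs both finite-time blow-up and analyticity. It therefore does not apply to ReLU or sigmoid networks, nor to gates such as SwiGLU whose homogeneous limit has kinks.

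\end{document}
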